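\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{mainquestion}{Motivating Question}

\newcommand{\N}{\textnormal{N}}
\newcommand{\sh}{\textnormal{sh}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
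\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\title{Descending $F$-purity from the normalization:\\ an exact criterion and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map $\phi\colon F^e_*R\to R$ on a reduced ring extends to a map $\ov\phi$ on the normalization. Miller and Schwede showed that surjectivity of $\ov\phi$ implies surjectivity of $\phi$ when $R$ has hereditary surjective trace. We determine exactly which rings satisfy this implication. We also show that it holds whenever $p$ exceeds the multiplicity or the embedding dimension, and that these bounds are optimal for every $p$. As an application, $F$-pure inversion of adjunction holds on all normal $n$-folds if and only if $n\le 2$, or $n=3$ and $p>2$.
\end{abstract}

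\noindent\emph{Keywords:} Frobenius splitting, $F$-purity, normalization, semi-log canonical, inversion of adjunction.

\section{Introduction}

In characteristic zero, semi-log canonicity is tested on the normalization, with the conductor as a boundary. One would like to test $F$-purity in the same way. Suppose that $R$ is a reduced $F$-finite ring of characteristic $p>0$, and write $X=\Spec R$ and $X^\N=\Spec R^\N$ for the normalization. Every $R$-linear map $\phi\colon F^e_*R\to R$ has a unique extension $\ov\phi\colon F^e_*R^\N\to R^\N$, and $\ov\phi$ is surjective if $\phi$ is. We say that \emph{surjectivity descends} for $R$ if the converse holds for every $\phi$.

\begin{mainquestion}
For which rings does surjectivity descend?
\end{mainquestion}

It does not descend for the pinch point in characteristic $2$ \cite[Example 8.4]{Sch09}. Miller and Schwede \cite[Theorem 3.10]{MS} proved that it descends for rings with \emph{hereditary surjective trace}. This condition asks that some component of the conductor in $X^\N$ dominate a component of the conductor in $X$ with surjective trace between their normalizations, and that the latter component again satisfy the condition. To our knowledge it has remained the most general hypothesis available; see its use in \cite{TW,Onu,STY}. It is not necessary, as Example \ref{xmp.beyond} shows.

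The exact condition involves no recursion. Through each closed point $y\in X^\N$ there is a smallest subvariety $Z_y$ compatible with all the maps $\ov\phi$, provided one of these maps is surjective. Let $\delta_y$ be the degree of $Z_y$ over its image in $X$, computed \'etale locally at $y$ (Definition \ref{def.delta}).

\begin{mainthm}\textnormal{[Theorem \ref{thm.main}]}
Suppose that $R$ is a reduced $F$-finite local ring, and that at least one map $F^e_*R\to R$ has a surjective extension to $R^\N$. Then surjectivity descends for $R$ if and only if $\delta_y$ is prime to $p$ for some closed point $y\in X^\N$.
\end{mainthm}

If no map has a surjective extension, there is nothing to descend. We prove the theorem for an arbitrary Cartier algebra of maps, so it also applies to pairs.

Hereditary surjective trace holds after reduction modulo $p\gg0$ \cite[Lemma 4.1]{MS}. The next result says how large $p$ has to be for surjectivity to descend, and it applies to rings that do not come from characteristic zero.

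\medskip\noindent
\textbf{Theorem \ref{thm.bounds}.} \emph{Surjectivity descends for a reduced $F$-finite local ring $R$ in each of the following cases:}
\begin{itemize}
\item[(a)] $p>\mult R$;
\item[(b)] \emph{$p>\edim R$, or $p=\edim R$ and the residue field is perfect;}
\item[(c)] \emph{$R$ is a complete intersection and $p>2\dim R+1$.}
\end{itemize}
\emph{For every $p$, the bounds in \textnormal{(a)} and \textnormal{(b)} are optimal.}
\medskip

Bound (a) is optimal even for hypersurfaces with smooth normalization: Example \ref{xmp.resultant} gives an analog of the pinch point in $\bA^{2p-1}$ for each $p$.

These results should be compared with work on finite covers. The compatibility of the trace with $p^{-e}$-linear maps, which we use throughout, is due to Schwede and Tucker \cite{ST}. Carvajal-Rojas and St\"abler \cite[Theorem C]{CRS} compare splitting primes along covers with a surjective trace. Speyer \cite{Spe} and Carvajal-Rojas and Fayolle \cite{CRF} study when compatible subvarieties pull back, starting from a splitting on the base. Our problem is to produce a splitting on the base. For sufficiency in the Main Theorem we combine the trace with the conductor argument used in \cite{Sch09,Das}. For (b) and (c) we follow the induction of \cite{MS} and bound the degrees that occur in it.

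The pinch point suggests that the hypothesis in \cite{MS} might be superfluous for semi-log canonical varieties once $p>2$, or at least once $p$ is large compared with the dimension. This is false from dimension three on. Below, varieties are defined over an algebraically closed field of characteristic $p$, and $D\subseteq X^\N$ is the conductor divisor.

\medskip\noindent
\textbf{Corollary \ref{cor.slc}.} \emph{The equivalence ``$X$ is $F$-pure if and only if $(X^\N,D)$ is $F$-pure'' holds for all S2, G1, $\bZ_{(p)}$-Gorenstein varieties of dimension $d$ exactly when $d\le1$, or $d=2$ and $p>2$.}
\medskip

There is a parallel answer for the $F$-pure analog of Kawakita's inversion of adjunction \cite{Kaw}, in which the divisor is normalized. The strongly $F$-regular analog always holds \cite{Das}, and versions for an S2 and G1 divisor that is not normalized are proved in \cite{Sch09,PST}. The counterexample to the normalized version recorded in those two papers is the pinch point in characteristic $2$.

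\medskip\noindent
\textbf{Corollary \ref{cor.inversion}.} \emph{$F$-pure inversion of adjunction, for pairs of index prime to $p$, holds on all normal varieties of dimension $n$ exactly when $n\le2$, or $n=3$ and $p>2$.}
\medskip

On smooth $n$-folds, the corresponding statement for centers of arbitrary codimension holds exactly when $p\ge n$ (Corollary \ref{cor.smooth}). For divisors on smooth $n$-folds we do not settle the range $p<n<2p-1$.

\section{Preliminaries}

All rings are Noetherian, $F$-finite and of characteristic $p>0$. They are therefore excellent \cite{Kun} and are quotients of $F$-finite regular rings \cite[Remark 13.6]{Gab}. We write $q=p^e$. The field of fractions of a domain $A$ is $K(A)$, the residue field at a prime $\fp$ is $\kappa(\fp)$, and $\mult$ and $\edim$ denote Hilbert--Samuel multiplicity and embedding dimension. The letter $k$ always denotes an algebraically closed field of characteristic $p$. A variety is a reduced equidimensional scheme of finite type over $k$. As in \cite{MS}, G1 means Gorenstein in codimension one, and $\bZ_{(p)}$-Gorenstein means $\bQ$-Gorenstein of index prime to $p$.

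\subsection{$p^{-e}$-linear maps and splitting primes}

A \emph{map on $R$} will mean an $R$-linear map $F^e_*R\to R$ with $e\geq 1$, viewed as an additive map $\phi\colon R\to R$ with $\phi(a^qb)=a\phi(b)$. We write $\phi\cdot c$ for the map $b\mapsto\phi(cb)$. An ideal $I$ is \emph{compatible} if $\phi(I)\subseteq I$. We use the following standard facts freely; see \cite[Sections 1.1, 1.2]{BK} and \cite{Sch10}.

\begin{itemize}
\item[(P1)] Maps extend uniquely to localizations and strict henselizations. The image of a map commutes with these extensions, and compatible ideals extend to compatible ideals.
\item[(P2)] If $R$ is local and $I$ is a proper compatible ideal, then $\phi$ is surjective if and only if the induced map on $R/I$ is.
\item[(P3)] If $\phi(z)=1$, then $a=\phi(za^q)$ for all $a$. So every ideal $I$ compatible with a surjective map is radical and satisfies $\phi(I)=I$. The minimal primes of a radical compatible ideal are compatible.
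\item[(P4)] If $R$ is reduced, then $\phi$ extends uniquely to a map $\ov\phi$ on $R^\N$, and the conductor $\fc$ is compatible with both maps.
\end{itemize}

A \emph{Cartier algebra} $\cC$ on $R$ consists of an additive group $\cC_e$ of $p^{-e}$-linear maps for each $e\ge1$, such that the whole collection is closed under composition and under $\phi\mapsto\phi\cdot c$. Examples are the collection of all maps, and the algebra generated by one map $\phi$, whose nonzero members have the form $\phi^n\cdot c$. The next lemma goes back to \cite{AE} and \cite{Sch10}.

\begin{lem}\label{lem.prime}
Suppose that $(A,\fn)$ is local and that $\Sigma$ is a set of maps on $A$ which is closed under composition and contains a surjective map. Then
\[
\fP=\{a\in A\mid \phi(aA)\subseteq\fn\text{ for all }\phi\in\Sigma\}
\]
is the largest proper ideal compatible with every member of $\Sigma$. It is prime, and $A/\fP$ is normal.
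\end{lem}
\begin{proof}
The ideal $\fP$ is proper and contains every proper compatible ideal. It is compatible because $\phi(b\psi(a))=(\phi\circ\psi)(b^qa)$ when $\psi$ is $p^{-e}$-linear. By (P3) it is radical and its minimal primes are compatible, so it is prime. The conductor of $A/\fP$ is nonzero and compatible, so it is the unit ideal.
\end{proof}

We call $\fP$ the \emph{splitting prime} of $\Sigma$.

\subsection{Differential forms and the map-divisor correspondence}

Suppose that $\omega$ is a nonzero rational form of top degree on an irreducible variety $V$, and let $\mathrm C$ be the Cartier operator \cite[Section 1.3]{BK}. The equation $\mathrm C(g\omega)=\Phi_\omega(g)\,\omega$ defines a $p^{-1}$-linear map $\Phi_\omega$ on the function field. For example, $\Phi_{dx}(x^j)=x^{(j+1)/p-1}$ and $\Phi_{dx/x}(x^j)=x^{j/p}$, where a power with non-integral exponent is read as zero. Computing in local coordinates gives the following rules.

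\begin{itemize}
\item[(C1)] The formation of $\Phi_\omega$ commutes with finite separable field extensions. We have $\Phi_{\omega/g}=\Phi_\omega\cdot g^{p-1}$, and $\Phi_{\omega_1\wedge\omega_2}(g_1g_2)=\Phi_{\omega_1}(g_1)\Phi_{\omega_2}(g_2)$ on a product.
\item[(C2)] Every nonzero $p^{-e}$-linear map on the function field has the form $\Phi_\omega^e\cdot h$. If $V$ is normal, its associated divisor is $\frac1{q-1}\dv h-\dv\omega$, and it preserves $\cO_V$ exactly when this divisor is effective.
\item[(C3)] If $V$ is normal and $\omega$ has a simple pole along a prime divisor $S$, then $\Phi_\omega$ is compatible with $S$ at its generic point and induces $\Phi_{\Res\omega}$ on its function field.
\end{itemize}

Locally, each effective $\bQ$-divisor $\Delta$ on a normal $V$, with $K_V+\Delta$ $\bQ$-Cartier of index prime to $p$, comes from such a map. The pair $(V,\Delta)$ is \emph{$F$-pure} when the map is surjective \cite{Sch09}. In that case the coefficients of $\Delta$ are at most $1$. Smooth varieties with a reduced simple normal crossing divisor are $F$-pure.

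\subsection{Maps and finite extensions}

The first lemma is contained in \cite[Sections 4, 5]{ST}. We include the short argument.

\begin{lem}\label{lem.fields}
Suppose that $K\subseteq L$ is a finite field extension and that $\psi$ is a map on $L$ restricting to a map $\phi$ on $K$.
\begin{itemize}
\item[(i)] If $L/K$ is separable, then $\psi$ is determined by $\phi$, and $\Tr\circ\psi=\phi\circ\Tr$.
\item[(ii)] If $\phi\ne0$, then $L/K$ is separable.
\end{itemize}
\end{lem}
\begin{proof}
In (i), $L$ is additively generated by the elements $ab^q$ with $a\in K$ and $b\in L$. We have $\psi(ab^q)=\phi(a)b$, and
\[
\Tr(\psi(ab^q))=\phi(a)\Tr(b)=\phi(a\Tr(b)^q)=\phi(\Tr(ab^q)).
\]
For (ii), let $b_i$ be a $K$-basis of $L$ and suppose that $\sum a_ib_i^q=0$ with $a_i\in K$. Then $\sum\phi(ca_i)b_i=0$ for every $c\in K$, which forces all $a_i=0$. Hence the $b_i^q$ are a basis, so $L=KL^q$ and $L/K$ is separable.
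\end{proof}

The second lemma is also of a familiar kind; compare \cite{Spe}.

\begin{lem}\label{lem.trace}
Suppose that $A\subseteq B$ is a finite extension of local domains, where $(A,\fn)$ is normal with separably closed residue field. If $p$ divides $\delta=[K(B):K(A)]$, then $\Tr(B)\subseteq\fn$.
\end{lem}
\begin{proof}
The minimal polynomial $g$ of $b\in B$ has coefficients in $A$, and $A[b]\cong A[s]/(g)$ is local. So the reduction of $g$ modulo $\fn$ is a power of an irreducible polynomial, and it has a single root $\beta$ in an algebraic closure of $A/\fn$. The characteristic polynomial of $b$ is a power of $g$, so it reduces to $(s-\beta)^\delta$. Thus $\Tr(b)$ reduces to $\delta\beta=0$.
\end{proof}

\section{Descending surjectivity in non-normal rings}

We begin with a pinching construction, which shows that any finite extension can appear along a conductor.

\begin{xmp}\label{xmp.pinch}
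Suppose that $A\subseteq B$ is a finite extension of domains with $B$ normal, and set $R=A+zB[z]$. Then $R^\N=B[z]$. If $\psi$ is a map on $B$ preserving $A$, the rule $\ov\phi(bz^j)=\psi(b)z^{j/q}$ defines a map on $B[z]$ which restricts to a map $\phi$ on $R$. Here $\ov\phi$ is surjective exactly when $\psi$ is, and $\phi$ is surjective exactly when $\psi|_A$ is.

Take $A=k[s^p]$, $B=k[s]$ and $\psi=\Phi_{ds}$. Then $\psi$ is surjective and $\psi|_A=0$. So $\ov\phi$ is surjective, while $\phi(R)$ lies in the prime ideal $\fc=zB[z]$. The algebra
\[
R=k[s^p,z,zs,\dots,zs^{p-1}]
\]
has embedding dimension $p+1$ at the origin. Its multiplicity there is $p$, because the maximal ideal extends to $(s^p,z)\subseteq k[s,z]$. The local ring $R_\fc$ has embedding dimension $p$ and an imperfect residue field.
\end{xmp}

\begin{dff}\label{def.delta}
Suppose that $R$ is a reduced local ring and that $\cC$ is a Cartier algebra on $R$ containing a map with surjective extension. For a closed point $y\in X^\N$, let $\fq_y\subseteq\cO_{X^\N,y}$ be the splitting prime of the maps $\ov\phi$ with $\phi\in\cC$. Set $Z_y=\Spec(\cO_{X^\N,y}/\fq_y)$, which is normal by Lemma \ref{lem.prime}.

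A strict henselization $T$ of $\cO_{X^\N,y}$ is a direct factor of $R^\N\otimes_RR^\sh$, so it is finite over $R^\sh$. The ring $B=T/\fq_yT$ is a strict henselization of $\cO_{Z_y,y}$, and hence a normal local domain. Let $A\subseteq B$ be the image of $R^\sh$. The \emph{local degree} of $\cC$ at $y$ is
\[
\delta_y(\cC)=[K(B):K(A)].
\]
When $\cC$ consists of all maps on $R$, we write $\delta_y$.
\end{dff}

The ideal $\fq_yT$ is the splitting prime of $T$. Indeed, that splitting prime contains $\fq_yT$ and contracts to a proper compatible ideal, hence to $\fq_y$. Since a strict henselization has zero-dimensional fibers, the two primes agree. Consequently the members of $\cC$ induce maps on $B$ which preserve $A$, and the only ideals of $B$ compatible with all of them are $0$ and $B$.

\begin{thm}\label{thm.main}
Suppose that $R$ is a reduced local ring and that $\cC$ is a Cartier algebra on $R$ containing a map with surjective extension. The following are equivalent.
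\begin{itemize}
\item[(i)] Every $\phi\in\cC$ such that $\ov\phi$ is surjective is itself surjective.
\item[(ii)] For some closed point $y\in X^\N$, the integer $\delta_y(\cC)$ is prime to $p$.
\end{itemize}
\end{thm}
\begin{proof}
We use the same letter for a member of $\cC$ and for the maps it induces on $A\subseteq B$ and on their fraction fields.

Assume (ii), and form $A\subseteq B$ at the given point $y$. Since $B$ is normal, $A^\N=B\cap K(A)$. The degree $\delta=\delta_y(\cC)$ is prime to $p$, so by Lemma \ref{lem.fields} the map
\[
\rho=\delta^{-1}\Tr\colon B\longrightarrow A^\N
\]
is an $A^\N$-linear retraction commuting with every $\phi\in\cC$. Let $\fc_A$ be the conductor of $A$, and consider the ideal
\[
J=\{b\in B\mid\rho(bB)\subseteq\fc_A\}.
\]
It contains $\fc_A$, so it is nonzero. It is compatible, since for $b\in J$, $b'\in B$ and $\phi\in\cC_e$ we have
\[
\rho(b'\phi(b))=\phi\big(\rho((b')^qb)\big)\in\phi(\fc_A)\subseteq\fc_A.
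\]
Therefore $J=B$. This gives $1=\rho(1)\in\fc_A$, so $A=A^\N$. Now if $\ov\phi$ is surjective, then $\phi(B)=B$, and
\[
\phi(A)=\phi(\rho(B))=\rho(\phi(B))=A.
\]
As $A$ is a quotient of $R^\sh$ by a proper compatible ideal, (P1) and (P2) show that $\phi$ is surjective on $R$.

Conversely, assume that $p$ divides $\delta_y(\cC)$ for each of the closed points $y_1,\dots,y_r$ of $X^\N$. We show that (i) fails. This is clear if no member of $\cC$ is surjective, so suppose that one is. Let $\fP'$ be the splitting prime of $R^\sh$. Its contraction $\fP\subseteq R$ is a proper compatible ideal. Let $\fp_i\subseteq R$ be the preimage of $\fq_{y_i}$.

We claim that $\fp_i\subsetneq\fP$ for each $i$. Form $A\subseteq B$ at $y_i$. Some member of $\cC$ is surjective on $A$, so $K(B)/K(A)$ is separable by Lemma \ref{lem.fields}(ii). If $A$ is not normal, its conductor is a nonzero proper compatible ideal. If $A$ is normal, then $\Tr(B)$ is such an ideal: it is nonzero by separability, proper by Lemma \ref{lem.trace}, and compatible by Lemma \ref{lem.fields}(i). In both cases the kernel of $R^\sh\to A$ is strictly contained in $\fP'$. The inclusion remains strict after contraction to $R$, since the fibers of $\Spec R^\sh\to\Spec R$ are zero-dimensional. This proves the claim.

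By prime avoidance, choose $c\in\fP$ outside every $\fp_i$, and put $m=r+1$. Since $c^m\notin\fq_{y_i}$, there is $\psi_i\in\cC$ such that the extension of $\psi_i\cdot c^m$ is surjective at $y_i$. Replacing $\psi_i$ by $(\psi_i\cdot c^m)^{n-1}\circ\psi_i$ replaces $\psi_i\cdot c^m$ by its $n$-th power. We may therefore assume that all the $\psi_i$ lie in the same $\cC_e$.

It remains to combine these maps, without assuming that the residue field is infinite. Let $V_l\subseteq\cC_e$ consist of the maps whose extension is not surjective at $y_l$. It is a subgroup, stable under $\phi\mapsto\phi\cdot a$ for $a\in R$. Starting from $\phi_0=0$, we construct
\[
\phi_i\in\cC_e\cdot c\quad\text{with}\quad\phi_i\notin V_1\cup\dots\cup V_i.
\]
Consider the $m$ candidates $\phi_{i-1}+\psi_i\cdot c^j$ for $1\le j\le m$. Suppose that two of them, with exponents $j<j'$, lie in the same $V_l$. As $1-c^{j'-j}$ is a unit, we get $\psi_i\cdot c^j\in V_l$. Then both $\phi_{i-1}$ and $\psi_i\cdot c^m$ lie in $V_l$. The first is impossible if $l<i$, and the second if $l=i$. So each of $V_1,\dots,V_i$ contains at most one candidate, and one of the candidates can serve as $\phi_i$.

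The extension of $\phi_r$ is surjective at every closed point of $X^\N$, whereas $\phi_r(R)\subseteq\fP$. Hence (i) fails.
\end{proof}

The theorem applies to rings whose conductor is wildly ramified.

\begin{xmp}\label{xmp.beyond}
Let $\pi\colon E'\to E$ be an \'etale isogeny of degree $p$ between ordinary elliptic curves over $k$. Let $A\subseteq B$ be the section rings of an ample line bundle $L$ and of $\pi^*L$, and set $R=A+zB[z]$. The two conductor subschemes are $\Spec A$ and $\Spec B$. The trace is homogeneous and $\Tr(1)=0$, so $R$ does not have hereditary surjective trace at the vertex.

Let $\Omega=\omega_E\wedge d\lambda/\lambda$, where $\omega_E$ is a nonzero regular $1$-form on $E$ and $\lambda$ is a rational function of degree one on the cone. Then $\Omega$ has trivial divisor on both cones, and $\Phi_\Omega$ divides degrees by $p$. By (C2), every map on the local ring of $B$ at its vertex has the form $\Phi_\Omega^e\cdot h$ with $h$ regular, and is therefore compatible with the vertex. Every map coming from $R$ is also compatible with the conductor $(z)$. Thus at the vertex $y$ of $\Spec B[z]$ we have $Z_y=\{y\}$ and $\delta_y=1$, and surjectivity descends. This is not vacuous: $\Phi_\Omega(1)$ is a nonzero constant by ordinarity, so $\Phi_\Omega$ gives a surjective map on $R$ as in Example \ref{xmp.pinch}.
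\end{xmp}

\begin{remark}
When (ii) fails, individual maps can still be surjective. In Example \ref{xmp.pinch} take $p=2$, $B=k[s_1,s_2]$, $A$ the ring of symmetric polynomials, and $\psi=\Phi_{ds_1\wedge ds_2}$. The algebra generated by $\phi$ has local degree $2$ at the origin, but $\phi(s_1s_2)=1$. The theorem then produces a map $\phi^n\cdot c$ for which descent fails.
\end{remark}

We now turn to conditions involving only numerical invariants of the ring.

\begin{thm}\label{thm.bounds}
Surjectivity descends for a reduced local ring $(R,\fm)$ in each of the following cases:
\begin{itemize}
\item[(a)] $p>\mult R$;
\item[(b)] $p>\edim R$, or $p=\edim R$ and $R/\fm$ is perfect;
\item[(c)] $R$ is a complete intersection and $p>2\dim R+1$.
\end{itemize}
For every $p$, the bounds in \textnormal{(a)} and \textnormal{(b)} are optimal.
\end{thm}
\begin{proof}
Optimality is shown by Example \ref{xmp.pinch}. Fix $\phi$ with $\ov\phi$ surjective. The hypotheses and the conclusion are unaffected by strict henselization, so we assume that $R$ is strictly henselian.

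(a) By (P2) we may replace $R$ by its quotient by a minimal prime of maximal dimension, which does not increase the multiplicity. Then $R$ is a domain and $T=R^\N$ is local. Let $\fq$ be the splitting prime of $T$ for the algebra generated by $\phi$, and set $\fp=\fq\cap R$. The local degree is $\delta=[\kappa(\fq):\kappa(\fp)]$. The $R_\fp$-module $T_\fp$ has rank one, and all primes $\fq'$ over $\fp$ have the same height as $\fp$, because $R$ is universally catenary. The extension formula for multiplicities gives
\[
\mult R_\fp=\sum_{\fq'\cap R=\fp}[\kappa(\fq'):\kappa(\fp)]\,\mult(\fp T_{\fq'})\ \ge\ \delta .
\]
Multiplicity does not increase under localization in an excellent local domain \cite[(40.1)]{Nag}. Hence $\delta<p$, and Theorem \ref{thm.main} applies.

For (b) and (c), consider the following condition on $(R,\phi)$.
\begin{itemize}
\item[$(*)$] If $\fp$ is a compatible prime with $\phi(\fp R_\fp)\not\subseteq\fp^2R_\fp$, then either $\edim R_\fp<p$, or $\fp=\fm$ and $R/\fm$ is algebraically closed.
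\end{itemize}
We show by induction on $\dim R$ that $(*)$ and the surjectivity of $\ov\phi$ imply the surjectivity of $\phi$. Condition $(*)$ passes to quotients by compatible primes. By (P2) we may thus assume that $R$ is a domain, and we may assume that it differs from $T=R^\N$.

By (P3), the conductor $\fc$ is radical in $T$. Choose a minimal prime $\fp$ of $\fc$ in $R$ and a prime $\fq\subseteq T$ over it. Then $\fq$ is minimal over $\fc$, so both primes are compatible. The nonzero ideal $J=\fc_\fp$ is at once the maximal ideal of $R_\fp$ and the Jacobson radical of $T_\fp$. We have $\phi(J)=\ov\phi(J)=J\ne J^2$, so $(*)$ applies to $\fp$. Moreover, the cotangent space $J/J^2$ of $R_\fp$ surjects onto the nonzero $\kappa(\fq)$-vector space $\fq T_\fq/\fq^2T_\fq$. Therefore
\[
d:=[\kappa(\fq):\kappa(\fp)]\le\edim R_\fp .
\]
Either alternative in $(*)$ now gives $d<p$. So $d^{-1}\Tr\colon(T/\fq)^\N\to(R/\fp)^\N$ is surjective, and it commutes with the maps induced by $\phi$. The induced map on $(T/\fq)^\N$ is surjective, hence so is the one on $(R/\fp)^\N$. By induction $\phi$ is surjective on $R/\fp$, and by (P2) on $R$.

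In case (b), write $R$ as a quotient of a regular local ring of dimension $\edim R$. Localizing gives $\edim R_\fp\le\edim R-\dim R/\fp$, and $(*)$ follows.

In case (c), write $R_\fp=A/(f_1,\dots,f_c)$, where $(A,\fn)$ is regular of dimension $v=\edim R_\fp$ and the $f_i\in\fn^2$ form a regular sequence. By Fedder's description of the maps on a complete intersection \cite{Fed}, $\phi$ is induced by $\Psi\cdot(f_1\cdots f_c)^{q-1}$ for some map $\Psi$ on $A$. Suppose that $v\ge2\dim R_\fp+2$, that is, $2c\ge v+2$. Then
\[
(f_1\cdots f_c)^{q-1}\fn\subseteq\fn^{(v+2)(q-1)+1}\subseteq(\fn^2)^{[q]},
\]
where the second inclusion is checked on monomials in $v$ generators of $\fn$. This gives $\phi(\fp R_\fp)\subseteq\fp^2R_\fp$. So every prime considered in $(*)$ satisfies $v\le2\dim R+1<p$.
\end{proof}

We do not know the best constant in (c). The next example shows that it must grow linearly with the dimension, and that (a) is optimal for hypersurfaces. The parametrization in it is Morin's normal form for a stable map of corank one \cite{Mor}.

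\begin{xmp}\label{xmp.resultant}
Consider
\[
P(s)=s^p+a_2s^{p-2}+\dots+a_p,\qquad Q(s)=b_0+b_1s+\dots+b_{p-1}s^{p-1},
\]
and let $f\in k[a,b]$ be their resultant, a polynomial in $2p-1$ variables. It is homogeneous of degree $p$ in the $b_i$ and contains $b_0^p$, so it has multiplicity $p$ at the origin. Set $R=k[a,b]/(f)$, and let $\phi$ be the map on $R$ induced by $\Phi_\omega$, where
\[
\omega=f^{-1}\,da_2\wedge\dots\wedge da_p\wedge db_0\wedge\dots\wedge db_{p-1}.
\]
We show that \emph{$R^\N$ is a polynomial ring and $\ov\phi$ is surjective, but $\phi$ is not surjective at the origin}. By Fedder's criterion \cite{Fed}, the last statement says that $R$ is not $F$-pure. For $p=2$ we have the pinch point $f=b_0^2+a_2b_1^2$ of \cite[Example 8.4]{Sch09}, so assume that $p$ is odd.

Eliminating $a_p$ and $b_0$ shows that $T=k[a,b,s]/(P,Q)$ is a polynomial ring. It is the cokernel of multiplication by $Q$ on the free module $k[a,b,s]/(P)$, and $f$ is the determinant of this endomorphism. Thus $\Spec T\to\Spec R$ is finite and surjective. It is an isomorphism over the points where $P$ has distinct roots, exactly one of which is a root of $Q$. Hence $R$ is a domain and $R^\N=T$.

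Grade $R$ and $T$ by degree in the $b_i$. Then $\phi$ divides degrees by $p$, and so does its unique extension $\ov\phi$. It therefore suffices to examine the degree zero parts
\[
R_0=k[a]\ \subseteq\ T_0=k[a,s]/(P).
\]
Let $\sigma=\alpha_1+\dots+\alpha_p$ and $H=k[\alpha_1,\dots,\alpha_p]/(\sigma)$. Embed $T_0$ in $H$ by setting $P=\prod(s-\alpha_i)$ and $s\mapsto\alpha_1$. The extension $K(H)/K(R_0)$ is Galois with group $S_p$, and $[K(H):K(T_0)]=(p-1)!$.

Put $\omega_H=d\alpha_2\wedge\dots\wedge d\alpha_p$ and $y_i=Q(\alpha_i)$, so that $f=y_1\cdots y_p$. Up to sign, the Jacobian of the $a_i$ with respect to $\alpha_2,\dots,\alpha_p$ and the Jacobian of the $y_i$ with respect to the $b_j$ are both the Vandermonde determinant. Consequently
\[
\omega=\pm\,\omega_H\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_p}{y_p}.
\]
By (C1), $\phi$ agrees with $\Phi_{\omega_H}$ on $R_0$. By Lemma \ref{lem.fields}(i), $\ov\phi$ then agrees with $\Phi_{\omega_H}$ on $T_0$. The map $\Phi_{\omega_H}$ is surjective on the polynomial ring $H$, and $\Tr\colon H\to T_0$ is surjective because $p\nmid(p-1)!$. So $1\in\ov\phi(T_0)$, and $\ov\phi$ is surjective.

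On the other hand, lift any $g\in R_0$ to a symmetric polynomial $\tilde g$. By (C3), $\Phi_{\omega_H}$ is induced by $\Phi_{d\alpha_1\wedge\dots\wedge d\alpha_p}\cdot\sigma^{p-1}$. So the constant term of $\phi(g)$ is the $p$-th root of the coefficient of $(\alpha_1\cdots\alpha_p)^{p-1}$ in
\[
\sigma^{p-1}\tilde g=\sum_{i=1}^p\alpha_i\,\sigma^{p-2}\tilde g .
\]
By symmetry the $p$ summands contribute equally, so this coefficient is zero. Hence $\phi(R)$ is contained in the maximal ideal of the origin.
\end{xmp}

\section{Applications}

\subsection{Semi-log canonical singularities in a fixed characteristic}

Suppose that $X$ is an S2, G1 and $\bZ_{(p)}$-Gorenstein variety, with conductor divisor $D\subseteq X^\N$. Locally there is a map $\phi$ corresponding to the zero divisor, and $X$ is $F$-pure exactly when $\phi$ is surjective. The extension $\ov\phi$ corresponds to $D$. For these facts see \cite[Theorem 2.4, Lemma 4.2, Corollary 4.3]{MS}; the proof of Lemma 4.2 there does not use seminormality. So wherever Theorem \ref{thm.main} or Theorem \ref{thm.bounds} gives descent, $X$ is $F$-pure if and only if $(X^\N,D)$ is.

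In low dimension the local degree is easy to control. For surfaces, compare \cite[Example 3.8]{MS} and \cite[Section 6]{STY}, where hereditary surjective trace is checked directly.

\begin{lem}\label{lem.low}
Surjectivity descends for an affine variety $X$ if $\dim X\le1$, or if $X$ is a G1 surface and $p>2$.
\end{lem}
\begin{proof}
Fix $\phi$ with $\ov\phi$ surjective, and let $R$ be the strict henselization of $X$ at a closed point. The local degree is $\delta=[\kappa(\fq):\kappa(\fp)]$ for a prime $\fq\subseteq R^\N$ and its contraction $\fp$. If $\fp$ is maximal or $R_\fp$ is normal, then $\delta=1$. Otherwise $X$ is a surface and $R_\fp$ is a one-dimensional Gorenstein ring. Its conductor is radical by (P3), so Gorenstein duality gives
\[
\delta\le\operatorname{length}_{R_\fp}(R^\N_\fp/\fc_\fp)=2\operatorname{length}_{R_\fp}(R_\fp/\fc_\fp)=2<p.
\]
Theorem \ref{thm.main} now applies.
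\end{proof}

In dimension three, the branches of a semi-log canonical singularity can be permuted by a wild group of any prime order. The following construction uses a diagonal quotient of the kind that produces wild fibers of elliptic fibrations; see \cite{KU}.

\begin{thm}\label{thm.wild}
For every $p$ there are, over $k$:
\begin{itemize}
\item[(i)] a normal affine fourfold $X$ with $K_X\sim0$ and a principal prime divisor $S\subseteq X$, such that $(X,S)$ is not $F$-pure at some point of $S$, while $S^\N$ is smooth and the map induced on it corresponds to a reduced simple normal crossing divisor;
\item[(ii)] an affine S2 threefold $S'$ with normal crossings in codimension one and $\omega_{S'}\cong\cO_{S'}$, which is not $F$-pure, although its normalization is smooth with simple normal crossing conductor.
\end{itemize}
\end{thm}
\begin{proof}
Let $G=\bZ/p\bZ$. We first construct a surface and a curve on which $G$ acts.

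The Weierstrass family $y^2+xy=x^3+t$ has discriminant $-t(1+432t)$. Near $t=0$ its total space is smooth and carries the nowhere vanishing form $dt\wedge dx/(2y+x)$. The fiber at $t=0$ is a nodal cubic. It has an \'etale $G$-cover $E$, a cycle of smooth rational curves $E_1,\dots,E_p$ which $G$ permutes cyclically.

Finite \'etale covers of a proper scheme over a henselian local ring are the same as those of its closed fiber \cite[Tag 0A48]{Stacks}. So there is a connected affine \'etale neighborhood $(\Gamma,0)$ of $t=0$ over which this cover extends to an \'etale $G$-cover $\cE\to\cE_0$ of the Weierstrass family. Since $H^0(E,\cO_E)=k$, after shrinking $\Gamma$ we may assume that $H^0(\cE,\cO_\cE)=\cO(\Gamma)$. We may also assume that $0$ is the only zero of $t$ and that $1+432t$ is invertible. The smooth surface $\cE$ has a $G$-invariant nowhere vanishing $2$-form $\omega_\cE$.

Let $Z$ be the normalization of $\bA^1=\Spec k[u]$ in the Artin--Schreier extension
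\[
w^p-w=u^{-(2p-1)}.
\]
It is \'etale over $u\ne0$ and totally ramified over $u=0$, with different exponent $2p(p-1)$. Therefore $\omega_Z=u^{-2(p-1)}du$ is a $G$-invariant nowhere vanishing form on $Z$. Since $2(p-1)^2\ge p$, rule (C1) gives
\begin{equation}\label{eq.u}
\Phi_{\omega_Z}(k[u])=\Phi_{du}\big(u^{2(p-1)^2}k[u]\big)\subseteq u\,k[u].
\end{equation}

The diagonal action of $G$ on $\cE\times Z$ is free. Its quotient $Y$ is a smooth threefold with the nowhere vanishing form $\omega_Y=\omega_\cE\wedge\omega_Z$, and $H^0(Y,\cO_Y)=\cO(\Gamma)[u]$. It is finite over $\cE_0\times\bA^1$, so the zero section of $\cE_0$ pulls back to a line bundle $L$ on $Y$ that is ample over $\Gamma\times\bA^1$. The divisor $Y_0=\{t=0\}=(E\times Z)/G$ is irreducible with normal crossings. Its normalization is $E_1\times Z\cong\mathbf P^1\times Z$. On it $L$ restricts to $\cO(1)$, and the double locus pulls back to $\{0,\infty\}\times Z$.

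Set
\[
A=\bigoplus_{j\ge0}H^0(Y,L^j),\qquad X=\Spec A,\qquad S=\dv t.
\]
Then $X$ is a normal fourfold. The vertex locus $V(A_+)=\Gamma\times\bA^1$ has codimension two, and its complement $X^\circ$ is a $\mathbf G_m$-torsor over $Y$. The divisor $S^\circ=S\cap X^\circ$ is the restriction of this torsor to $Y_0$, so $S$ is a prime divisor. For a local generator $\lambda$ of $L$, the form $\Omega=\omega_Y\wedge d\lambda/\lambda$ does not depend on $\lambda$ and vanishes nowhere on $X^\circ$. Thus $K_X\sim0$, and $\phi=\Phi_{\Omega/t}$ is the map corresponding to $S$.

The map $\phi$ divides degrees by $p$. For $g\in\cO(\Gamma)$ and $h\in k[u]$, rule (C1) gives
\[
\phi(gh)=\Phi_{\omega_\cE/t}(g)\,\Phi_{\omega_Z}(h).
\]
The first factor is regular on $\cE$ by (C2), so it lies in $\cO(\Gamma)$. The second is divisible by $u$, by \eqref{eq.u}. Hence $\phi(A)\subseteq uA_0+A_+$. So $(X,S)$ is not $F$-pure at the point of $V(A_+)$ where $t=u=0$.

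The ring $\bigoplus_{j\ge0}H^0(E_1\times Z,L^j)=\cO(Z)[x_0,x_1]$ is a finite $A$-module, and over $X^\circ$ it gives the normalization of $S^\circ$. Therefore $S^\N=\bA^2\times Z$. The divisor of the induced map is determined away from the codimension two locus $x_0=x_1=0$. There $S^\circ$ is a normal crossing divisor in the smooth variety $X^\circ$, so by (C2) and (C3) this divisor is the preimage $\{x_0x_1=0\}$ of the double locus. This proves (i).

For (ii), let $S'=\Spec\bigoplus_{j\ge0}H^0(Y_0,L^j)$. It lies between $S^\N$ and $S$, and it contains $S^\circ$ as the complement of a curve. Negative powers of $L$ have no sections on $Y_0$, so $\cO(S')=H^0(S^\circ,\cO_{S^\circ})$. Thus $S'$ is S2, it has normal crossings in codimension one, and $\omega_{S'}$ is trivial. Its conductor is $\{x_0x_1=0\}$.

The map that $\phi$ induces on $S^\circ$ acts on $\cO(S')$, and it corresponds to the zero divisor because it does so on $S^\circ$. It divides degrees by $p$. The degree zero part of $\cO(S')$ is $H^0(Y_0,\cO_{Y_0})=k[u]=A_0/tA_0$, which it sends into $(u)$. Hence $S'$ is not $F$-pure.
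\end{proof}

\begin{cor}\label{cor.slc}
The equivalence ``$X$ is $F$-pure if and only if $(X^\N,D)$ is $F$-pure'' holds for all S2, G1, $\bZ_{(p)}$-Gorenstein varieties of dimension $d$ over $k$ exactly when $d\le1$, or $d=2$ and $p>2$.
\end{cor}
\begin{proof}
The affirmative cases follow from Lemma \ref{lem.low}. The pinch point is a counterexample for $d=p=2$. For $d\ge3$, use $S'\times\bA^{d-3}$ with $S'$ as in Theorem \ref{thm.wild}(ii).
\end{proof}

\subsection{Inversion of adjunction}

Suppose that $X$ is a normal variety, $S$ is a reduced divisor, and $\Delta$ is an effective $\bQ$-divisor having no component in common with $S$. Assume that $K_X+S+\Delta$ is $\bQ$-Cartier of index prime to $p$. Locally $S+\Delta$ corresponds to a map $\phi$. It is compatible with $S$ and induces a map $\phi_S$ on $\cO_S$. The divisor $\Delta_{S^\N}$ of $\ov{\phi_S}$ is the $F$-different \cite{Sch09}, which equals the usual different by \cite{Das}. We say that \emph{$F$-pure inversion of adjunction holds} for $(X,S+\Delta)$ if
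\[
(S^\N,\Delta_{S^\N})\text{ is $F$-pure}\quad\Longrightarrow\quad(X,S+\Delta)\text{ is $F$-pure near }S.
\]
By (P2), this says that surjectivity of $\ov{\phi_S}$ implies surjectivity of $\phi_S$. In particular, it holds whenever $S$ satisfies one of the bounds of Theorem \ref{thm.bounds} at each closed point.

The next lemma is an $F$-pure counterpart of the fact that the reduced boundary of a log canonical surface has at worst nodes \cite[Theorem 2.31]{Kol}.

\begin{lem}\label{lem.G1}
If $S$ is prime and $(S^\N,\Delta_{S^\N})$ is $F$-pure, then $S$ is G1.
\end{lem}
\begin{proof}
Let $\xi$ be a codimension one point of $S$ at which $S$ is not normal. The ring $\cO_{X,\xi}$ is normal of dimension two, hence Cohen--Macaulay. So the residue map $\omega_X(S)_\xi\to\omega_{S,\xi}$ is surjective. By duality, $\omega_{S,\xi}$ strictly contains the module of forms that are regular on $S^\N$ above $\xi$. We can therefore choose $\omega\in\omega_X(S)_\xi$ whose residue $\theta$ has a pole at some point $\zeta\in S^\N$ over $\xi$.

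Write $\phi=\Phi_\omega^e\cdot h$. By (C2), near $\xi$ we have
\[
\dv h=(q-1)\big(\Delta+(S+\dv\omega)\big).
\]
Both $\Delta$ and $S+\dv\omega$ are effective there, and neither contains $S$. By (C3),
\[
\Delta_{S^\N}=\tfrac1{q-1}\dv(h|_{S^\N})-\dv\theta .
\]
The coefficient of $\Delta_{S^\N}$ at $\zeta$ is at most $1$ and $\theta$ has a pole at $\zeta$, so $h$ does not vanish at $\zeta$. Thus $h$ is a unit of $\cO_{X,\xi}$, and $S+\dv\omega=0$ near $\xi$. It follows that $\omega$ generates $\omega_X(S)_\xi$, and hence that $\theta$ generates $\omega_{S,\xi}$.
\end{proof}

\begin{cor}\label{cor.inversion}
$F$-pure inversion of adjunction holds for all pairs $(X,S+\Delta)$ as above with $\dim X=n$ exactly when $n\le2$, or $n=3$ and $p>2$.
\end{cor}
\begin{proof}
The statement can be checked along one component of $S$ at a time, after moving the other components into $\Delta$. So assume that $S$ is prime. The affirmative cases then follow from Lemmas \ref{lem.G1} and \ref{lem.low}. The pinch point in $\bA^3$ is a counterexample for $n=3$ and $p=2$. For $n\ge4$, take the product of the pair in Theorem \ref{thm.wild}(i) with $\bA^{n-4}$.
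\end{proof}

On a smooth ambient variety there is a bound in terms of the dimension, and it is exact once centers of any codimension are allowed.

\begin{cor}\label{cor.smooth}
Suppose that $X$ is a smooth affine variety of dimension $n$, that $\phi$ is a map on $\cO(X)$, and that $W\subseteq X$ is a compatible subvariety such that the induced map on $W^\N$ is surjective.
\begin{itemize}
\item[(i)] If $n\le p$, then $\phi$ is surjective near $W$.
\item[(ii)] For every $n>p$, there is an example in which $\phi$ is not surjective near $W$.
\item[(iii)] For every $n\ge2p-1$, there is such an example in which $W$ is a prime divisor and $\phi$ corresponds to the pair $(X,W)$.
\end{itemize}
\end{cor}
\begin{proof}
At a closed point, $W$ has embedding dimension at most $n$ and a perfect residue field. So (i) follows from Theorem \ref{thm.bounds}(b) and (P2). For (ii), embed the surface of Example \ref{xmp.pinch} in $\bA^n$. Its map lifts to a compatible map on $\bA^n$, because $F_*\cO_{\bA^n}$ is free. For (iii), take the product of Example \ref{xmp.resultant} with an affine space.
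\end{proof}

\begin{remark}
For divisors on smooth $n$-folds, Corollary \ref{cor.smooth} leaves open the range $p<n<2p-1$. We also do not know whether inversion of adjunction holds on all strongly $F$-regular $n$-folds once $p$ is large in terms of $n$. The fourfold of Theorem \ref{thm.wild} does not decide this, since it is not strongly $F$-regular.
\end{remark}

\end{document}
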